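\documentclass[notitlepage,tightenlines,nofootinbib,eqsecnum,12pt]{revtex4}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\GeV}{\mathrm{GeV}}
\newcommand{\Mpl}{M_{\rm Pl}}

\begin{document}

\title{Self-Destructing Dark Matter as All of the Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-destructing dark matter turns into a short-lived state when it scatters in the Earth, and then releases its whole rest mass in a neutrino detector. It has been thought too fragile to survive the early universe, and the one production mechanism worked out so far gives an abundance of $10^{-11}$--$10^{-7}$. We construct a renormalizable model in which it is all of the dark matter. The model contains one dark photon and two complex scalars, with no bound states and no primordial asymmetry. An accidental charge conjugation and a kinematic threshold separate the lifetimes of two nearly degenerate states by thirty orders of magnitude, as we show with a closed-form bound on their ratio. A single combination of couplings controls both freeze-in and scattering in rock, so the observed abundance predicts the signal. For masses of 0.4, 1 and 2~GeV we find about 100, 5 and 0.4 decays per year in Super-Kamiokande. The leptonic events consist of two pairs of equal mass with zero total momentum. Data already recorded can test the lower part of this mass range.
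\end{abstract}

\maketitle

\section{Introduction}

A dark matter (DM) particle that scatters elastically can deposit only its kinetic energy, about a millionth of its mass. The largest underground detectors, built for neutrinos, cannot see such deposits. Grossman, Harnik, Telem and Zhang proposed a way around this, called self-destructing dark matter (SDDM)~\cite{GHTZ}. A collision in the Earth converts a cosmologically long-lived state into a short-lived one, whose decay makes the entire rest mass visible.

Their three examples use bound states, protected by angular momentum, by a potential barrier, or by baryon number. In each the SDDM abundance is an input. For the angular momentum model they assumed DM fractions from $10^{-9}$ to $10^{-2}$, and found that the minimal thermal history destroys the bound states. In the baryon number model, which rests on a dimension-six operator, they allowed a fraction of one but did not calculate it. Production in the early universe was left open.

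The closest later work is that of Geller and Telem~\cite{GT}. They considered survival from early times unlikely, and formed the bound states in the Galaxy by atomic rearrangement. With two dark gauge bosons, three dark fermions and a primordial asymmetry, they obtained $\Omega_{\rm SDDM}\sim10^{-11}$--$10^{-7}$. Davoudiasl, Hooper and Jain recently studied a related effect, in which a long-range field sourced by the Earth triggers a decay between two dark states~\cite{DHJ}. There too the abundance is an input. The absorption of fermionic DM~\cite{KileSoni,DEM} also releases rest mass, but does not pass through a short-lived state.

In this paper we give an SDDM model whose calculated abundance is the whole DM density. To our knowledge it is the first. It starts from the observation that the short-lived state need not decay promptly. It may travel for kilometers, because decays in the detector are then fed by conversions in the surrounding rock, as in Refs.~\cite{Luminous,GHTZ}. A lifetime of $10^{-2}$~s is short enough, so the two lifetimes need differ only by a factor $10^{30}$.

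Most of this factor comes for free. Let a dark photon $V$ have dark fine-structure constant $\alpha_D$ and kinetic mixing $\epsilon$, and define
\beq
\kappa\equiv\alpha\,\alpha_D\,\epsilon^2 .
\eeq
Freeze-in requires $\kappa\sim10^{-24}$. If the long-lived state can decay only through the interaction that converts it in rock, the ratio of the two widths is $\kappa$ times a phase space factor, which can easily be $10^{-6}$. The same small $\kappa$ makes conversion in the early universe rare.

The model follows the neutral kaons. Two nearly degenerate scalars $\phi_S$ and $\phi_L$, of mass $m$, play the roles of $K_S$ and $K_L$, and $V$ plays the role of the pion. The decay $\phi_S\to2V$ is open and $\phi_L\to3V$ is closed. Matter regenerates $\phi_S$ from $\phi_L$, as it does for kaons~\cite{PP}. Requiring $\phi_L$ to be all of the DM fixes $\kappa$, and the rate of $\phi_S$ decays in the fiducial volume of Super-Kamiokande is then
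\beq\label{eq:main}
\Gamma_{\rm signal}\simeq\frac{21~{\rm yr}^{-1}}{1+m/\GeV}\;{\cal G}
\left(\frac{\GeV}{m}\right)^{3}\left(\frac{0.46\,m}{m_V}\right)^{4}\left(\frac{m_A}{m+m_A}\right)^{2}.
\eeq
Here $m_A\simeq20.5$~GeV is the mass of a nucleus in rock, and ${\cal G}$ is a geometric factor between $1/2$ and $1$. No adjustable coupling appears.

Several ingredients are known. Off-diagonal vector couplings underlie inelastic DM~\cite{TSW}. Dark charge conjugation has been used to stabilize DM~\cite{LLM,Ma}. A gauged $U(1)$ with two scalars gives slowly decaying pseudoscalar DM in Refs.~\cite{ATT,ORS}. Freeze-in~\cite{Hall} through kinetic mixing, including $Z$ decay, was worked out in Ref.~\cite{CHT}. What is new is their use to realize self-destruction, the bound on the ratio of lifetimes, and the prediction~\eqref{eq:main}.

Section~\ref{sec:model} defines the model and derives its lifetimes, scattering cross section, signal rate and abundance. Section~\ref{sec:pheno} gives benchmark points, their constraints and their signatures. Section~\ref{sec:conc} concludes. The lifetime bound is proved in the Appendix.

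\section{Threshold stabilization}\label{sec:model}

The dark sector is a $U(1)$ gauge theory with two complex scalars of unit charge,
\begin{align}
{\cal L}&=-\frac14V_{\mu\nu}V^{\mu\nu}-\frac{\epsilon}{2\cos\theta_W}V_{\mu\nu}B^{\mu\nu}
+|D_\mu\Sigma|^2+|D_\mu\Phi|^2-U,\\
U&=\lambda\left(|\Sigma|^2-\tfrac12w_0^2\right)^2+M^2|\Phi|^2-\mu^2\left(\Sigma^*\Phi+\Phi^*\Sigma\right).
\end{align}
Here $B_{\mu\nu}$ is the hypercharge field strength, $D_\mu=\partial_\mu-igV_\mu$ and $\alpha_D=g^2/4\pi$. The parameter $\mu^2$ softly breaks the symmetry that rephases $\Phi$ alone, so it can naturally be small. That rephasing also makes $\mu^2$ real and positive.

The symmetries allow four more quartics. Loops generate $|\Phi|^4$ and $|\Phi|^2|\Sigma|^2$ at order $g^4$, and the Higgs portals $|H|^2|\Phi|^2$ and $|H|^2|\Sigma|^2$ at order $\epsilon^2g^2e^2$. We assume that all four are of this radiative size. They then have no effect at the order to which we work.

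Write $\Sigma=(w+\sigma_1+i\sigma_2)/\sqrt2$ and $\Phi=(u+\varphi_1+i\varphi_2)/\sqrt2$. The potential is lowest when the two phases agree, and
\beq
t\equiv\tan\theta\equiv\frac uw=\frac{\mu^2}{M^2},\qquad
\lambda(w^2-w_0^2)=M^2t^2,\qquad m_V^2=g^2(w^2+u^2).
\eeq
The squared mass matrices of $(\sigma_1,\varphi_1)$ and $(\sigma_2,\varphi_2)$ are
\beq
\begin{pmatrix}2\lambda w^2+M^2t^2&-M^2t\\-M^2t&M^2\end{pmatrix},
\qquad
M^2\begin{pmatrix}t^2&-t\\-t&1\end{pmatrix}.
\eeq
We take $\theta\ll1$ and $m_h^2\simeq2\lambda w^2\gg M^2$. The physical scalars are a heavy $h\simeq\sigma_1$ and the light pair
\beq
\phi_S\simeq\varphi_1,\qquad\phi_L=\varphi_2\cos\theta-\sigma_2\sin\theta .
\eeq
Both light states have mass $m\simeq M$, and $\phi_L$ is heavier by $\delta\simeq m\theta^2/2$. For our benchmarks $\delta\lesssim30$~eV. In unitary gauge, to first order in $\theta$ and $\epsilon$, the couplings of $V$ are
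\begin{align}
{\cal L}_V={}&gV^\mu(\phi_L\partial_\mu\phi_S-\phi_S\partial_\mu\phi_L)
-\theta gV^\mu(\phi_L\partial_\mu h-h\partial_\mu\phi_L)\nonumber\\
&+\left[gm_V(\theta\phi_S+h)+\tfrac12g^2(\phi_L^2+\phi_S^2+h^2)\right]V_\mu V^\mu
+\epsilon eV_\mu J^\mu_{\rm EM}.\label{eq:LV}
\end{align}

The mechanism needs one kinematic condition,
\beq\label{eq:window}
\frac13<r\equiv\frac{m_V}{m}<\frac12 .
\eeq
We will use the abbreviations
\beq
\beta=\sqrt{1-4r^2},\qquad\Delta=m-2m_V,\qquad d=\frac{\Delta}{m_V}<1,\qquad
N=2+\left(\frac1{2r^2}-1\right)^2 .
\eeq
A dark photon of mass $Q$ has width $\Gamma_V(Q)=\alpha\epsilon^2Q\,R(Q^2)/3$. Here $R$ is the usual $e^+e^-$ cross section ratio with leptons included, so that $R\simeq1$ when only electrons contribute.

\subsection{Lifetimes}

The vertex $\theta gm_V\phi_SV^2$ gives $\phi_S$ a two-body decay. The polarization sum equals $N$, and
\beq\label{eq:GS}
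\Gamma_S=\tau_S^{-1}=\frac{\theta^2g^2m_V^2}{8\pi m}\,\beta N .
\eeq
We use this equation to trade $\theta$ for $\tau_S$.

The decay of $\phi_L$ is restricted by a selection rule. At $\epsilon=0$ the Lagrangian and the vacuum are invariant under
\beq
C_D:\qquad\Sigma\to\Sigma^*,\qquad\Phi\to\Phi^*,\qquad V\to-V .
\eeq
This symmetry was not imposed. It follows from the freedom to make $\mu^2$ real. The states $\phi_L$ and $V$ are odd, while $\phi_S$ and $h$ are even.

By Eq.~\eqref{eq:window}, the dark part of any final state of $\phi_L$ is the vacuum, $V$, $VV$ or $\phi_S$. Only $V$ is odd, and one particle cannot decay to a single lighter one. At $\epsilon=0$, therefore, $\phi_L$ is exactly stable.

At first order in $\epsilon$ the decay amplitude is proportional to
\beq
\langle X_{\rm dark}|V_{\mu\nu}|\phi_L\rangle\,\langle X_{\rm SM}|B^{\mu\nu}|0\rangle ,
\eeq
where $X_{\rm SM}$ is a Standard Model (SM) state and $X_{\rm dark}$ must be even. There are three cases.
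\begin{itemize}
\item $X_{\rm dark}$ is the vacuum. The matrix element vanishes, because no antisymmetric tensor can be built from one momentum. This removes every purely SM final state, to all orders in the other couplings.
\item $X_{\rm dark}=\phi_S$. The available energy is $\delta$. One real photon cannot be emitted between spinless states, which leaves neutrino pairs and multiphoton states. Dimensional analysis gives a rate below $\epsilon^2g^2G_F^2\delta^5<10^{-40}~{\rm s}^{-1}$.
\item $X_{\rm dark}=VV$. This is the decay $\phi_L\to VVV^*\to VVe^+e^-$, with heavier pairs included if they are open.
\end{itemize}
The last channel sets the lifetime. The Appendix shows that its tree-level width, with all diagrams and their interference, obeys
\beq\label{eq:bound}
\frac{\Gamma_L}{\Gamma_S}\le\kappa\,R_{\max}\,F(r),\qquad
F(r)=\frac{64}{4725\pi^2}\,\frac{d^4}{(1-d^2)^2}
\left[\frac{2}{1+2r}+\sqrt{\frac{175}{3}}\,\frac{\beta d}{2-r}\right]^2 .
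\eeq
Here $R_{\max}$ is the largest value of $R(Q^2)$ for $Q\le\Delta$. Our benchmarks have $\Delta<2m_\mu$, so we set $R_{\max}=1$. For $r=0.40$, $0.46$ and $0.48$, the function $F$ equals $9.9\times10^{-4}$, $2.54\times10^{-6}$ and $8.7\times10^{-8}$.

Final states with a single $V$ first appear at order $\epsilon^2$ in the amplitude. By power counting, they add to $F$ a term of order $\alpha\epsilon^2\sim10^{-10}$ or less. This is negligible unless $r$ is within about a percent of $1/2$.

For $r=0.46$ and $\kappa=4\times10^{-25}$, Eq.~\eqref{eq:bound} gives $\tau_L\gtrsim10^{30}\,\tau_S$. This is the hierarchy that SDDM requires.

\subsection{Scattering on nuclei}

The first term of Eq.~\eqref{eq:LV} is off-diagonal, so exchange of a $V$ with a nucleus always converts $\phi_L$ into $\phi_S$. The reaction has no threshold. The momentum transfer is of order $mv\sim$~MeV. This is far above the scale of atomic screening, and far below both $m_V$ and the inverse nuclear radius. For a nucleus of charge $Z$ and mass $m_A$,
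\beq\label{eq:sigma}
|{\cal M}|=\frac{4m\,m_A\,g\,\epsilon eZ}{m_V^2},\qquad
\sigma_A=\frac{|{\cal M}|^2}{16\pi(m+m_A)^2}=\frac{16\pi\kappa Z^2\mu_A^2}{m_V^4},
\eeq
where $\mu_A=m\,m_A/(m+m_A)$. We have dropped a factor $(1+2\delta/\mu_Av^2)^{1/2}$, which raises the rate by a few percent at most for our benchmarks. Up to corrections of relative order $m/m_A$, the $\phi_S$ leaves isotropically and with the incoming speed.

\subsection{Signal rate}

Consider halo particles of speed $v$ and number density $n_L=\rho_{\rm DM}/m$, in rock with $n_A$ nuclei per unit volume. Attenuation is negligible, since fewer than one in $10^{13}$ convert while crossing the Earth. Each unit volume thus emits $\phi_S$ at the rate $j=n_Ln_A\sigma_Av$.

The decay length $L=v\tau_S$ will be several kilometers or more, so we ignore the cavern. The density of decays per unit time at the detector is
\beq
\int d^3x\,\frac{j\,e^{-|\vec x|/L}}{4\pi|\vec x|^2L}=j\,{\cal G},\qquad
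{\cal G}=\int\frac{d\Omega}{4\pi}\left(1-e^{-\ell(\Omega)/L}\right),
\eeq
where $\ell(\Omega)$ is the distance to the surface in the direction $\Omega$. For a lower bound we keep only the ball concentric with the Earth whose surface passes through the detector. Its chord at nadir angle $\vartheta$ is $2R_\oplus\cos\vartheta$, and so
\beq\label{eq:G}
\frac12\left[1-\frac{L}{2R_\oplus}\left(1-e^{-2R_\oplus/L}\right)\right]\le{\cal G}\le1 .
\eeq
For $\tau_S\le0.1$~s the left side exceeds $0.49$ at every halo speed. The rate therefore depends on $\tau_S$ and on the local terrain by at most a factor of two.

We use standard rock, with $Z=11$, $A=22$ and density $2.65~{\rm g/cm^3}$, so that $n_AZ^2=8.8\times10^{24}~{\rm cm}^{-3}$. We take $\rho_{\rm DM}=0.3~{\rm GeV/cm^3}$ and a mean speed of 330~km/s. The rate of decays in a volume $V_{\rm det}$ is then
\beq\label{eq:rate}
\Gamma_{\rm signal}=27~{\rm yr}^{-1}\;{\cal G}\left(\frac{\kappa}{10^{-24}}\right)
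\left(\frac{\GeV}{m}\right)^3\left(\frac{0.46}{r}\right)^4\left(\frac{\mu_A}{m}\right)^2
\frac{V_{\rm det}}{2.25\times10^4~{\rm m}^3}.
\eeq
The reference volume is the fiducial volume of Super-Kamiokande.

\subsection{Production in the early universe}

We adopt the usual initial conditions for freeze-in. The universe is radiation dominated from a temperature well above $m_Z$ and well below $m_h$, and contains no $\Phi$ particles or oscillations at first. We take $\epsilon\sim10^{-4}$, so $V$ is in equilibrium with the plasma and disappears soon after $T$ falls below $m_V$.

{\it Relic abundance.} The reactions ${\rm SM}\to V^*\to\phi_L\phi_S$ and $Z\to\phi_L\phi_S$ each make one DM particle. A reaction with rate $\gamma$ per unit volume contributes to the ratio of number to entropy an amount
\beq\label{eq:Y}
Y=\frac{\Mpl}{c_0}\int\frac{dT}{T^6}\,\frac{\gamma(T)}{\bar g(T)},\qquad
\bar g=\frac{g_{*s}\sqrt{g_*}}{1+\frac13\,d\ln g_{*s}/d\ln T}.
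\eeq
Here $c_0=(2\pi^2/45)(4\pi^3/45)^{1/2}=0.728$ and $\Mpl=1.22\times10^{19}$~GeV.

Let $b=(1-4m^2/s)^{1/2}$. Scalar QED gives $\sigma(e^+e^-\to\phi_L\phi_S)=\pi\kappa b^3/3s$. We have neglected $m_V^2$ against $s\ge4m^2$, which changes $Y$ by about 2\%. Detailed balance, summed over SM states, gives $b^2\sigma(\phi_L\phi_S\to{\rm SM})=4\pi\kappa b^3R(s)/3s$. With Boltzmann statistics the rate is~\cite{GG}
\beq
\gamma=\frac{T}{32\pi^4}\int_{4m^2}^\infty ds\,s^{3/2}b^2\sigma\,K_1\!\left(\frac{\sqrt s}{T}\right)
=\frac{\kappa T}{24\pi^3}\int_{4m^2}^\infty ds\,\sqrt s\,b^3R(s)\,K_1\!\left(\frac{\sqrt s}{T}\right).
\eeq
We insert this into Eq.~\eqref{eq:Y} and change variables to $z=\sqrt s/T$ and $y=2m/\sqrt s$:
\beq\label{eq:Ycont}
mY_{\rm cont}=\frac{\kappa\Mpl}{24\pi^3c_0}\int_0^1\!dy\,(1-y^2)^{3/2}\int_0^\infty\!dz\,z^3K_1(z)\,\frac{R}{\bar g}
=\frac{3\kappa\Mpl}{256\pi c_0}\left\langle\frac R{\bar g}\right\rangle .
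\eeq
The two weights integrate to $3\pi/16$ and $3\pi/2$, and the brackets denote the average over them. Their medians lie at $\sqrt s\simeq6.5\,m$ and $T\simeq\sqrt s/3$.

Table~\ref{tab:g} shows that $R$ and $\bar g$ grow together, so their ratio is nearly constant. For $0.4~\GeV\le m\le2~\GeV$ we take $\langle R/\bar g\rangle=1/110$, with an uncertainty of about 25\%.

\begin{table}[h]
\begin{tabular}{lcccc}
\hline\hline
$\sqrt s$ [GeV]&\quad1.5\quad&\quad3\quad&\quad6\quad&\quad20\quad\\ \hline
$R(s)$&4.1&4.2&6.5&6.9\\
$\bar g(\sqrt s/3)$&430&580&690&750\\
$\bar g/R$&105&138&106&109\\
\hline\hline
\end{tabular}
\caption{Approximate SM inputs, based on the measured $R$ ratio~\cite{PDG} and the lattice equation of state~\cite{Borsanyi}.}
\label{tab:g}
\end{table}

Next consider the decay or inverse decay of a particle with mass $M_X$, $n_X$ spin states and partial width $\Gamma_X$. Its rate is $\gamma=n_X\Gamma_XM_X^2TK_1(M_X/T)/2\pi^2$, and Eq.~\eqref{eq:Y} gives
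\beq\label{eq:Ydec}
Y=\frac{3n_X}{4\pi c_0}\,\frac{\Gamma_X\Mpl}{\bar g\,M_X^2},
\eeq
with $\bar g$ evaluated near $T=M_X/3$. The $Z$ couples to the dark current with strength $\epsilon g\tan\theta_W$, so $\Gamma(Z\to\phi_L\phi_S)=\alpha_D\epsilon^2\tan^2\theta_W\,m_Z/12$. With $\tan^2\theta_W=0.30$ and $\bar g\simeq820$, the two sources add up to
\beq
mY_L\simeq\kappa\Mpl\left[4.7\times10^{-5}+4.5\times10^{-5}\,\frac m\GeV\right].
\eeq
The observed density $\Omega h^2=0.120$~\cite{PDG} corresponds to $mY_L=4.37\times10^{-10}$~GeV. Hence $\phi_L$ is all of the DM when
\beq\label{eq:kappa}
\kappa\simeq\frac{7.7\times10^{-25}}{1+m/\GeV}.
\eeq
Substituting this into Eq.~\eqref{eq:rate} gives Eq.~\eqref{eq:main}.

As a check, apply Eq.~\eqref{eq:Ycont} to a Dirac fermion of a few MeV, with $R=1$ and $\bar g=35$. The $y$ integral is six times larger and both particles count. The required effective charge is $\epsilon g/e=2\times10^{-11}$, which is the known freeze-in value~\cite{CHT,BMP}. We have omitted quantum statistics and thermal masses. Allowing for these and for the SM inputs, we estimate that Eq.~\eqref{eq:kappa} holds within a factor of 1.5.

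{\it Survival.} The plasma can also convert $\phi_L$ into $\phi_S$. For a massless fermion of charge $q_f$, with $\hat s$ and $\hat t$ the Mandelstam variables,
\beq
\frac{d\sigma}{d\hat t}=\frac{4\pi\kappa q_f^2}{(m_V^2-\hat t\,)^2}\left[1+\frac{\hat s\hat t}{(\hat s-m^2)^2}\right],
\qquad\text{so}\qquad\sigma\le\frac{4\pi\kappa q_f^2}{m_V^2}.
\eeq
The charged particles of the SM have $\sum q_f^2n_f\lesssim0.35\sqrt{g_*}\,T^3$, and $H=1.66\sqrt{g_*}\,T^2/\Mpl$. A particle made at temperature $T$ therefore converts later with probability
\beq\label{eq:P}
P(T)=\int_0^T\frac{dT'}{T'}\,\frac{\sum_f n_f\langle\sigma v\rangle}{H}\lesssim\frac{3\kappa\Mpl T}{m_V^2}.
\eeq
For our benchmarks $P<10^{-3}$ at $T=2m$. Even for the particles from $Z$ decay, made at $T\simeq40$~GeV, $P<0.03$. In the Galaxy the conversion rate is more than twenty orders of magnitude below that in rock. Essentially all of the $\phi_L$ survive until today.

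{\it Other sources.} The rate of $VV\to\phi_L\phi_L$, relative to the channels above, is of order $\alpha_D^2/\kappa=\kappa/\alpha^2\epsilon^4$. This is about a percent or less for $\epsilon\ge3\times10^{-5}$.

Inverse decays $VV\to\phi_S$ build up a temporary $\phi_S$ abundance $Y_S$, given by Eq.~\eqref{eq:Ydec} with $n_X=1$ and $\Gamma_X=\Gamma_S$. These particles are made at a mean temperature $4m/3\pi$, and a fraction bounded by Eq.~\eqref{eq:P} convert into $\phi_L$. For the three benchmarks below, in order of increasing mass, this adds at most about 15\%, 2\% and 0.3\% to $Y_L$. These amounts lie within the stated uncertainty.

\section{Constraints and experimental signatures}\label{sec:pheno}

Table~\ref{tab:bench} lists three points at which $\phi_L$ is all of the DM. We first check them against existing constraints and then describe the signal.

\begin{table}[h]
\begin{tabular}{lccc}
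\hline\hline
$m$ [GeV]&0.4&1&2\\
$m_V$ [GeV]&0.184&0.46&0.92\\
$\tau_S$ [s]&0.1&0.02&0.02\\ \hline
$\kappa$&\ $5.5\times10^{-25}$\ &\ $3.9\times10^{-25}$\ &\ $2.6\times10^{-25}$\ \\
$g$&$3.1\times10^{-7}$&$2.6\times10^{-7}$&$2.1\times10^{-7}$\\
$w$ [GeV]&$6.0\times10^5$&$1.8\times10^6$&$4.4\times10^6$\\
$\theta$&$1.2\times10^{-4}$&$2.0\times10^{-4}$&$1.7\times10^{-4}$\\
lower bound on $\tau_L$ [s]&$7\times10^{28}$&$2\times10^{28}$&$3\times10^{28}$\\
$Y_S$ before decay&$2\times10^{-6}$&$4\times10^{-7}$&$7\times10^{-8}$\\
cross section on a proton [cm$^2$]&$7\times10^{-49}$&$4\times10^{-50}$&$3\times10^{-51}$\\ \hline
decays per year, Super-Kamiokande&110&4.7&0.36\\
decays per year, Hyper-Kamiokande&930&39&3.0\\
\hline\hline
\end{tabular}
\caption{Benchmarks with $r=0.46$ and $\epsilon=10^{-4}$. The first three rows are inputs. The rates use ${\cal G}=1/2$ and fiducial masses of 22.5~kton and 187~kton~\cite{HK}. They are summed over final states and do not include detection efficiency.}
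\label{tab:bench}
\end{table}

{\bf Decay in the halo:} We impose $\tau_L>10^{28}$~s, the requirement used in Ref.~\cite{GHTZ} for a state that makes up all of the DM. Limits for this mass range are given in Refs.~\cite{SlatyerWu,Voyager}. By Eq.~\eqref{eq:bound}, the requirement holds at the 1~GeV point for $r\ge0.455$ and at the 0.4~GeV point for $r\ge0.445$. It is thus enough for $m_V$ to lie within about 10\% of $m/2$. Annihilation, with $\sigma v\sim\alpha_D^2/m^2$, is some twenty orders of magnitude below the thermal relic value.

\medskip
{\bf Nucleosynthesis:} Charged pions from $\phi_S$ decay interconvert protons and neutrons. They are harmless if they cause fewer than one conversion per nucleon after $T=1.5$~MeV, that is, after $0.33$~s~\cite{BBN}. At the two heavier points, the number of $\phi_S$ per baryon left at that time is $Y_Se^{-16.5}/(8.7\times10^{-11})<10^{-3}$. At the lightest point $V$ cannot decay to charged pions or muons. There the decays add less than $10^{-3}$ to the energy of the plasma, mostly before the neutrinos decouple.

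\medskip
{\bf Supernovae:} Dark photons trapped in a supernova core emit energy through $VV\to\phi_S$ at the rate $m\Gamma_Sn_{\rm eq}$ per unit volume, where $n_{\rm eq}=m^2TK_2(m/T)/2\pi^2$. Low-energy supernovae limit the energy deposited in the star to $10^{50}$~erg~\cite{LESN}. The one-zone model of that reference has $T=30$~MeV, a volume of $9000~{\rm km}^3$ and a duration of 3~s. It gives $3\times10^{48}$~erg at the lightest point, and exponentially less at the others.

\medskip
{\bf Laboratory searches:} The dark photon decays only to SM particles. At the benchmark masses, $\epsilon=10^{-4}$ lies in the open region between prompt collider searches and beam dumps~\cite{LHCb,CaputoEssig}. Changing $\epsilon$ at fixed $\kappa$ and $\tau_S$ leaves Eqs.~\eqref{eq:bound} and \eqref{eq:rate} unchanged. The cross sections on protons are several orders of magnitude below the reach of nuclear recoil experiments at these masses.

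\medskip
{\bf Event kinematics:} A $\phi_S$ decays essentially at rest, and both dark photons decay within a millimeter. Each event therefore has a single vertex and satisfies
\beq
E_{\rm tot}=m,\qquad\vec p_{\rm tot}\simeq0,\qquad E_{\rm pair}=\frac m2,\qquad m_{\rm pair}=m_V .
\eeq
This is the two-pair signature proposed in Ref.~\cite{GHTZ}. The present model adds that each pair has a mass just under half of the total, so its tracks are widely separated. For $r=0.46$ the dark photons have speed $\beta=0.39$. The opening angle of an $e^+e^-$ pair is then at least $2\arccos\beta=134^\circ$, and each electron has an energy between $(1-\beta)m/4$ and $(1+\beta)m/4$.

The branching fraction of $V\to e^+e^-$ is $1/R(m_V^2)$. At the lightest point practically every event has four electron-like rings of 60--140~MeV. The heavier points also give muon and pion pairs.

\medskip
{\bf Existing data:} Super-Kamiokande records about 3000 fully contained events per year~\cite{SKatm}. The rate~\eqref{eq:main} exceeds this whole sample for $m\lesssim0.14$~GeV, so such masses are excluded for the short $\tau_S$ considered here. The 450~kton$\cdot$yr already used to search for proton decay~\cite{SKpdk} would contain about 2000, 90 and 7 decays at the three benchmarks.

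We know of no analysis of this four-track topology, and we have not simulated the detector response. Events with a missed ring could enter nucleon decay searches when $m$ is near one or two nucleon masses. The lightest point could also show up in inclusive multi-ring distributions. A recast of those samples might already constrain part of the mass range.

\section{Conclusions}\label{sec:conc}

Self-destructing dark matter can be made in the early universe, survive to the present, and account for all of the DM. This raises the calculated SDDM abundance by more than six orders of magnitude over Ref.~\cite{GT}, with fewer fields. In the model given here, one number $\kappa$ sets the abundance, the ratio of the two lifetimes and the conversion rate in rock. The value required by the abundance also makes the DM long-lived enough, and gives an observable signal at masses near a GeV.

The construction assumes small but technically natural couplings, the standard initial conditions for freeze-in, and a dark photon mass within about 10\% of half the DM mass. A full finite-temperature calculation would reduce the uncertainty in Eq.~\eqref{eq:kappa}. The most useful next step is a search of the Super-Kamiokande data for two pairs of equal mass with no net momentum. A signal would measure $m$ and $m_V$. Equation~\eqref{eq:main} would then predict its rate, and dark photon experiments would know at which mass to look.

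\appendix

\section{Bound on the width of the long-lived state}

Let $\phi_L$ have momentum $p=(m,\vec0\,)$. The real dark photons have momenta $k_{1,2}=(E_{1,2},\vec k_{1,2})$ and combined invariant mass $W$. The virtual one has momentum $k_3=(\omega,\vec q\,)$, with $k_3^2=Q^2$. Because it couples to a conserved current, it can be treated as a vector of mass $Q$. Kinematics requires
\beq
Q\le\omega\le\Delta,\qquad2m_V\le W\le m-\omega .
\eeq
We neglect $\delta$, which is much smaller than $\omega\ge2m_e$.

At tree level $\phi_L$ emits one of the three vectors and becomes a virtual $\phi_S$ or $h$, which decays to the other two. With polarization vectors $e_i$, Eq.~\eqref{eq:LV} gives, up to a phase,
\beq
{\cal M}=4\theta g^2m_V(A_1+A_2+A_3),\qquad
A_i=\frac{(p\cdot e_i)(e_j\cdot e_k)}{D_i},\qquad D_i=2p\cdot k_i-k_i^2 ,
\eeq
where $\{i,j,k\}=\{1,2,3\}$. Exchange of $h$ multiplies each $A_i$ by $1+O(m^2/m_h^2)$, and we drop it. The width is
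\beq
\Gamma_L=\int\frac{dQ^2}{\pi}\,\frac{Q\,\Gamma_V(Q)}{(m_V^2-Q^2)^2}\;
\frac1{4m}\int\frac{|\vec q\,|\,d\omega}{4\pi^2}\,\frac{\beta_W}{8\pi}\,\langle|{\cal M}|^2\rangle .
\eeq
Here $\beta_W=(1-4m_V^2/W^2)^{1/2}$, and $1/4m$ includes the symmetry factor for the two real vectors. The brackets denote a sum over polarizations and an average over directions in the rest frame of $k_1+k_2$.

Define a norm by integrating over the physical region,
\beq
\|A\|^2=\int d\omega\,dQ^2\;|\vec q\,|\,\frac{\beta_W}{\beta N}\,4Q^2\langle|A|^2\rangle .
\eeq
Using Eq.~\eqref{eq:GS}, the limit $Q\le\Delta$ and the triangle inequality, we obtain
\beq\label{eq:triangle}
\frac{\Gamma_L}{\Gamma_S}\le\frac{\kappa R_{\max}}{3\pi^2m_V^4(1-d^2)^2}\,
\big(\|A_3\|+2\|A_1\|\big)^2 ,
\eeq
since $\|A_2\|=\|A_1\|$. We bound the two norms in turn.

{\it The term $A_3$.} The polarization sum gives
\beq
4Q^2\langle|A_3|^2\rangle=\frac{4m^2|\vec q\,|^2}{D_3^2}\,N_W,\qquad
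N_W=2+x^2,\qquad x=\frac{W^2}{2m_V^2}-1\ge1 .
\eeq
The denominator obeys $D_3=2m\omega-Q^2\ge\omega(2m-\Delta)=m\omega(1+2r)$. Next,
\beq
\beta_WN_W=(W-2m_V)^{1/2}\times(W+2m_V)^{1/2}\,\frac{N_W}{W}.
\eeq
The second factor increases with $W$, because $d\ln N_W/d\ln W=4x(x+1)/(2+x^2)>1$ for $x\ge1$. We replace it by its value at $W=m$, and use $W-2m_V\le\Delta-\omega$ in the first factor. This gives $\beta_WN_W\le\beta N(1-\omega/\Delta)^{1/2}$. Since $\int_0^{\omega^2}dQ^2\,|\vec q\,|^3=2\omega^5/5$,
\beq\label{eq:A3}
\|A_3\|^2\le\frac{4}{(1+2r)^2}\,\frac25\int_0^\Delta d\omega\,\omega^3\sqrt{1-\frac\omega\Delta}
=\frac{64\Delta^4}{1575}\left(\frac2{1+2r}\right)^2 .
\eeq

{\it The term $A_1$.} The polarization sum gives
\beq
4Q^2\sum|A_1|^2=\frac{4m^2|\vec k_1|^2}{m_V^2D_1^2}\left[2Q^2+\frac{(k_2\cdot k_3)^2}{m_V^2}\right].
\eeq
The condition $(k_2+k_3)^2\ge m_V^2$ implies $E_1\le m/2$, and so $|\vec k_1|\le\beta E_1$. The same holds for $k_2$. Also $D_1=2mE_1-m_V^2\ge mE_1(2-r)$. The prefactor is therefore at most $4\beta^2/[m_V^2(2-r)^2]$.

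For the bracket we use $k_2\cdot k_3\le\omega m(1+\beta)/2$. With $x_0=(1+\beta^2)/(1-\beta^2)$, so that $N=2+x_0^2$, this gives
\beq
\frac{(k_2\cdot k_3)^2}{m_V^2\,\omega^2}\le\frac{(1+\beta)^2}{1-\beta^2}\le2x_0\le1+x_0^2=N-1 .
\eeq
The bracket is thus at most $(N+1)\omega^2$, which is at most $4N\omega^2/3$ because $N\ge3$. Finally $\beta_W\le\beta$ and $\int_0^{\omega^2}dQ^2\,|\vec q\,|=2\omega^3/3$, so
\beq\label{eq:A1}
\|A_1\|^2\le\frac{16\beta^2}{3m_V^2(2-r)^2}\,\frac{\Delta^6}{9}
=\frac{64\Delta^4}{1575}\,\frac{175}{12}\left(\frac{\beta d}{2-r}\right)^2 .
\eeq

Inserting Eqs.~\eqref{eq:A3} and \eqref{eq:A1} into Eq.~\eqref{eq:triangle} proves Eq.~\eqref{eq:bound}. For $m_e\ll\Delta\ll m_V$, with only electrons open, the terms $A_{1,2}$ become negligible and each estimate for $A_3$ becomes an equality. In that limit the bound gives the tree-level width exactly,
\beq
\frac{\Gamma_L}{\Gamma_S}\to\frac{64}{4725\pi^2}\,\kappa\left(\frac{m-2m_V}{m_V}\right)^4 .
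\eeq

\end{document}
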